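# Reconstructing Phylogenetic Trees When Most Queries Are Forbidden

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of an $n$-node rooted tree with $k$ leaves from path queries when only the pairs in a given graph may be queried. For $k=1$ this is the generalized sorting problem. We show that $O(nk\log^4 n)$ queries suffice on every query graph that contains the tree, and that $\Omega(nk)$ can be necessary. We then show that this problem, unlike the unrestricted one, is inherently sequential. If $n\ge 5Rk^2$, then $R$ rounds require $nk^{2-o(1)}/R$ queries, even for binary trees. Thus near-optimal algorithms can need $n^{1/3-o(1)}$ rounds, and with $\sqrt n$ leaves, polylogarithmically many rounds require $n^{2-o(1)}$ queries. This threshold is sharp, since $\tilde O(n^{3/2}k)$ queries suffice in $O(\log^2 n)$ rounds. For relative-distance queries with forbidden triples, the query complexity is $\tilde\Theta(n^2)$ and parallelism is essentially free.

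## 1 Introduction

A phylogenetic tree records how species, documents or programs descend from one another. Afshar, Goodrich, Matias and Osegueda [1] consider two ways of probing such a tree. A *relative-distance query* asks which two of three leaves are closest. A *path query* asks whether one node is an ancestor of another. With either type, they recover a bounded-degree tree from $O(n\log n)$ queries issued in $O(\log n)$ rounds.

Their algorithms test random pivots against everything else, so they need every query to be available. This may not be the case. Three species can be compared only if they share a sequenced gene, and two files only if they have enough content in common. We therefore give the querier an arbitrary list of allowed queries. For path queries, we promise only that each parent–child pair is on the list.

As in [1], we measure the total number of queries, $Q$, and the number of rounds, $R$. The queries of a round may depend only on answers from earlier rounds. We ask what forbidden queries cost in each measure.

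### 1.1 Related Work

When the tree is a path, our problem is the *generalized sorting* problem of Huang, Kannan and Khanna [9], who used $\tilde O(n^{3/2})$ comparisons.[^1] Lu, Ren, Sun and Zhang [15] showed that $O(n\log n+W)$ comparisons suffice given predicted answers with $W$ errors. Kuszmaul and Narayanan [13] and Behnezhad and Ferrante [2] improved the general bound. In 2026, Khanna, Putterman and Song obtained $O(n\log^4 n)$ (see [6]), and the optimal $O(n\log n)$ followed [6, 16]. So, for a path, forbidden pairs do not increase the query complexity.

A tree with $k$ leaves is a poset of width $k$. With all pairs allowed, such posets can be learned from $O(nk+n\log n)$ queries [7]. The work closest to ours is by Jiang, Wang, Zhang and Zhang [10], who introduced the version with forbidden pairs. They obtain $\tilde O(nk)$ queries on complete bipartite query graphs, $\tilde O(nk^2)$ on random ones, and $\tilde O(nk+n^{3/2})$ when every allowed pair is comparable. They name $\tilde O(nk)$ on arbitrary query graphs as the ideal goal.

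With all pairs allowed, the related problem of learning a partition can be solved near-optimally in constantly many rounds [5]. We know of no earlier polynomial lower bound on rounds for sorting or tree reconstruction with forbidden pairs.

**Our Contributions.** We prove the following.

- A tree with $k$ leaves can be reconstructed from $O(nk\log^4 n)$ expected path queries on every query graph, in polynomial time (Theorem 7). This meets the goal of [10] for trees. It is optimal up to the logarithms, even for binary trees (Theorem 13).
- If $n\ge 5Rk^2$, then $R$ rounds require $nk^{2-o(1)}/R$ path queries (Theorem 14). Hence the $O(\log n)$ rounds of [1] can become $n^{1/3-o(1)}$ rounds.
- In $O(\log^2 n)$ rounds, $O(n^{3/2}k\log^4 n)$ path queries suffice (Theorem 12). So polylogarithmically many rounds achieve a truly subquadratic bound exactly when $k\le n^{1/2-\Omega(1)}$ (Corollary 15).
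- With forbidden triples, $\tilde\Theta(n^2)$ relative-distance queries are necessary and sufficient, and $O(\log n)$ rounds are enough (Theorem 5). This result is elementary and is included for contrast.

For $k=1$, Theorem 7 gives nothing new, and our sampling argument may overlap with the recent work on that case. We need our own version because it must tolerate incomparable pairs. We do not settle the question of [10] for general posets, nor the round complexity of generalized sorting itself.

[^1]: The notation $\tilde O$ hides polylogarithmic factors.

## 2 Preliminaries

Let $T$ be a rooted tree on a known set $V$ of $n$ nodes, with $k$ leaves. We write $u\prec v$ if $u$ is a proper ancestor of $v$. Two nodes are *comparable* if one is an ancestor of the other.

**Definition 1.** A *query graph* for $T$ is a known undirected graph $G$ on $V$ that contains every edge of $T$. To *compare* two neighbors $u,v$ of $G$ is to ask whether $u\prec v$ and whether $v\prec u$. No other pair may be queried.

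**Definition 2.** The *stem* of a node $r$ is the downward path $z_1=r,z_2,\dots,z_h$ in which $z_1,\dots,z_{h-1}$ each have exactly one child and $z_h$ does not.

Every node of the stem is comparable with every other descendant of $r$.

**Definition 3.** Let $P$ be a set of ordered pairs $(u,v)$, with *tail* $u$ and *head* $v$. Each pair has a hidden status, *right*, *wrong* or *void*, which one comparison reveals. An *arrangement* is a partition of $V$ into $\kappa$ linearly ordered classes. It is *consistent* with $P$ if $u'$ precedes $u$ whenever $u,u'$ share a class and, for some $v$, the pair $(u',v)$ is right and $(u,v)$ is wrong. We call $P$ *$\kappa$-monotone* if a consistent arrangement exists.

Our lower bounds concern randomized algorithms that make at most $Q$ queries and succeed with probability at least $2/3$. By Markov's inequality, they extend to expected cost. Each uses a random input, so we may assume that the algorithm is deterministic.

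**Lemma 4.** *Let $q\ge12$. Suppose that $L$ independent uniform perfect matchings, each between two sets of size $q$, are hidden, and that a query asks whether one pair is matched. Identifying all of them requires $Lq^2/12$ queries.*

*Proof.* Let $M=Lq$ and $Q'=\max(Q,M)$. Without repeated queries, at most $M$ answers are positive, so there are at most $(eQ'/M)^M$ transcripts. There are $(q!)^L\ge(q/e)^M$ inputs. Hence $Q'\ge\frac{2}{3e^2}qM>qM/12\ge M$, and so $Q=Q'$. ∎

## 3 Reconstructing Biological Phylogenetic Trees

In this section, $T$ is a binary tree with $n$ labeled leaves. We are given a set of allowed triples whose answers determine $T$. We write $ab|c$ when $a,b$ are the closest pair among $a,b,c$.

### 3.1 Algorithm

For each leaf $c$, we keep a graph $H_c$ with an edge $ab$ for each answer $ab|c$ received. The relation $ab|c$ says that $a$ and $b$ lie in the same subtree hanging from the root-to-$c$ path. It therefore holds whenever $a$ and $b$ are connected in $H_c$, in which case we call the triple *resolved*.

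In each round, if $m$ allowed triples are unresolved, we query each of them independently with probability $p=\min(1,2n^2/m)$.

### 3.2 Analysis

**Theorem 5.** *The tree can be reconstructed with $O(n^2\log n)$ expected queries in $O(\log n)$ expected rounds. For some sets of allowed triples, $\Omega(n^2)$ queries are necessary.*

*Proof.* We use the sampling argument of Karger, Klein and Tarjan [11]. Expose a round's coin flips in order, skipping each triple that the earlier sampled triples resolve. An unskipped triple is sampled with probability $p$, and its answer then merges two components of some $H_c$. There are at most $n^2$ merges, so the expected number of unskipped triples is at most $n^2/p$. Thus each round halves $m$ in expectation, or finishes.

For the lower bound, let $q=\lfloor n/3\rfloor$. Fix a tree on $n-q$ leaves that has $q$ sibling pairs $(a_i,b_i)$. Attach a new leaf $x_j$ to the edge above $a_{\pi(j)}$, where $\pi$ is a random permutation. Allow all triples of old leaves, and all triples $\{x_j,a_i,b_i\}$. The answers determine the tree. A triple $\{x_j,a_i,b_i\}$ reveals only whether $\pi(j)=i$, so Lemma 4 applies. ∎

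## 4 Reconstructing Phylogenetic Trees from Path Queries

### 4.1 Algorithms

Both algorithms first predict the answers to almost all allowed queries. The following lemma, proved in Appendix A, confines nearly all errors of a rough prediction to a quarter of the pairs. Throughout, $C$ is a large constant.

**Lemma 6.** *Let $P$ be $\kappa$-monotone, with $|P|\le m$ and $C\kappa n\log n\le m\le n^2$, and let $1\le w\le n$. There is a procedure, flag, that makes $O(\kappa^2n^2\log^3n/w)$ expected comparisons in $O(\log n)$ rounds. It flags at most $m/4$ pairs and deletes some heads of void pairs. If at most $m/(C\kappa\log^2n)$ pairs are wrong, then the expected number of unflagged wrong pairs with undeleted heads is $O(w)$. For $\kappa=1$, the procedure runs in polynomial time.*

The sequential algorithm maintains a set $U$ that is closed under taking ancestors and on which $T$ is known. Each phase adds a whole stem to $U$.

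**Algorithm 1.** Start with $U=\emptyset$. While $U\ne V$, run the following phase.

1. Pick $v\notin U$ and let $r=\mathrm{climb}(v)$. Find the parent of $r$, if it has one, by comparing $r$ with its neighbors in $U$.
2. Let $S=\mathrm{gather}(r)$.
3. Run $\mathrm{predict}(S)$. This deletes some nodes of $S$ and orients the edges of $G$ among the others.
4. Let $A=\mathrm{follow}(S)$.
5. Run $\mathrm{confirm}(A)$. This adds to $U$ a path of $T$ that starts at $r$.

**climb$(v)$.** Start at $x=v$. While $x$ has a neighbor $u\notin U$ not yet examined in this call, compare them, and move to $u$ if $u\prec x$. Return $x$.

**gather$(r)$.** Start with $S=\{r\}$. While some unexamined node outside $U\cup S$ has a neighbor in $S$, compare the two, and add the node to $S$ if they are comparable.

**predict$(S)$.** Let $F$ be the edge set of $G[S]$, and let $m=n^2$. While $m\ge Cn\log n$, do the following.

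1. Compare $\Theta(n\log^3n)$ random edges of $F$. Choose a linear order of $S$ that extends the ancestor relations found.
2. Write each edge of $F$ as $(u,v)$, with $u$ first in this order. Call it right if $u\prec v$, wrong if $v\prec u$, and void otherwise.
3. Run flag with $\kappa=1$ and $w=n$. Remove the deleted nodes from $S$.
4. Orient each unflagged edge from tail to head. Replace $F$ by the remaining flagged edges, and halve $m$.

Finally, compare all edges left in $F$, and orient the comparable ones from ancestor to descendant and the others arbitrarily. An edge is *flipped* if it ends up oriented from a descendant to an ancestor.

**follow$(S)$.** This adapts the random certificates of Lu et al. [15]. It grows a set $A$, initially empty, on which all comparisons are known. Let $H$ be the digraph of ancestor-to-descendant edges of $G[A]$. A pair $\{u,v\}$, possibly with $u=v$, is *settled* if $u,v\in A$ and they are equal or joined by a directed path in $H$.

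Each node $x$ lists all pairs of its predicted in-neighbors in an independent random order. In each step, every node outside $A$ that is not waiting or retired continues down its list.

- It skips a pair that is settled or contains a node it has refuted. Otherwise, it compares itself with both nodes of the pair.
- A node found to be a descendant of $x$ is *refuted*. If an answer is "incomparable", then $x$ *retires* for good.
- If both nodes are ancestors of $x$, the pair is a *certificate*, and $x$ waits until it is settled.

When the list is exhausted, the unrefuted in-neighbors of $x$ form a chain in $A$. Then $x$ compares itself with them, deepest first, refuting or retiring as above, until it finds an ancestor or none is left. Unless it has retired, $x$ joins $A$ at the end of the step. The procedure stops after a step that adds no node.

**confirm$(A)$.** Give each node reachable from $r$ in $H$ a tentative parent, namely its predecessor on a longest path from $r$. This defines a tree $\hat T$ rooted at $r$. Set $x_0=r$, add it to $U$, and repeat the following.

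1. Let $x_0,x_1,\dots$ be the heavy path of $\hat T$ from $x_0$, which always enters a child with the largest subtree.
2. Binary search for the largest $j$ such that $x_0,\dots,x_j$ is a path of $T$, and add these nodes to $U$.
3. Compare $x_j$ with its neighbors. If one is a descendant, climb from it to a node $y$.
4. If $y$ exists and is a child of $x_j$ in $\hat T$, add it to $U$ and set $x_0=y$. Otherwise, stop.

The parallel algorithm is given $k$, and we may assume that $k\le\sqrt n$. Its local computation is by exhaustive search.

**Algorithm 2.**

1. Let $P$ contain both orderings $(u,v)$ of every edge of $G$, and let $m=n^2$. For each pair, we will predict whether $v\prec u$.
2. While $m\ge Ckn\log n$, do the following.
   - Compare $\Theta(kn\log^3n)$ random pairs of $P$, and choose any rooted tree on $V$ that agrees with the answers.
   - Split $P$ into the sets $P_0$ and $P_1$ on which this tree predicts "no" and "yes". Call a pair right or wrong according to this prediction.
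   - Run flag on each set, with $\kappa=k$ and $w=k\sqrt n$.
   - Fix the predictions of the unflagged pairs, keep only the flagged pairs in $P$, and halve $m$.
3. Compare all pairs left in $P$, and use the answers as their predictions.
4. Partition $V$ into as few paths as possible, using only edges predicted to go from ancestor to descendant. Compare these edges, and cut the paths at the false ones.
5. For each node $v$ and each resulting chain, binary search among the neighbors of $v$ on the chain for the deepest ancestor of $v$. Output the transitive reduction of the relations found.

### 4.2 Analysis

**Theorem 7.** *On every query graph, Algorithm 1 reconstructs $T$ in polynomial time, using $O(nk\log^4n)$ path queries in expectation.*

Fix a phase, and let $Z=(z_1,\dots,z_h)$ be the stem of $r$.

**Lemma 8.** *The call $\mathrm{climb}(v)$ returns the highest node outside $U$ on the root-to-$v$ path. The set $\mathrm{gather}(r)$ contains $Z$ and lies in the subtree of $r$. Each call makes at most $n$ comparisons.*

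*Proof.* Each call examines a node at most once. A node rejected by climb is not an ancestor of the current node, so it is not an ancestor of any later one. Since the parent of $x$ is a neighbor of $x$, the walk cannot stop while that parent is outside $U$.

In gather, a new node is comparable with a node in the subtree of $r$. It therefore lies in that subtree or is an ancestor of $r$, and the ancestors of $r$ are in $U$. Nodes of $Z$ are never rejected, and $Z$ is connected in $G$, so all of them are added. ∎

**Lemma 9.** *The call $\mathrm{predict}(S)$ makes $O(n\log^4n)$ expected comparisons and deletes no node of $Z$. The expected number of flipped edges among the remaining nodes is $O(n\log n)$.*

*Proof.* There are $O(\log n)$ iterations. In each, a union bound over at most $n!$ orders shows that, with probability $1-n^{-2}$, the chosen order has at most $m/(C\log^2n)$ wrong pairs.

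If $(u',v)$ is right and $(u,v)$ is wrong, then $u'\prec v\prec u$. So any linear extension of $\prec$ shows that the pairs are $1$-monotone. By Lemma 6, each iteration costs $O(n\log^3n)$ and leaves $O(n)$ flipped edges in expectation. A deleted node is incomparable with another node of $S$, so it is not in $Z$. ∎

**Lemma 10.** *If $W$ edges are flipped, then $\mathrm{follow}(S)$ makes $O(n\log n+W)$ expected comparisons, and its output contains $Z$.*

*Proof.* When $x$ joins $A$, each of its predicted in-neighbors is known to be a descendant or an ancestor of $x$. So all comparisons within $A$ are known, as required.

Suppose that $z_1,\dots,z_{i-1}\in A$. These are all the ancestors of $z_i$ in $S$, and they form a path in $H$. Hence $z_i$ has no unsettled certificate. It never retires, so it joins $A$. By induction, $Z\subseteq A$.

Apart from certificates and one final comparison per node, each test refutes a flipped edge or retires a node. These tests cost $O(W+n)$ in total.

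To count the certificates of $x$, fix the lists of all other nodes, and consider the run in which $x$ does nothing. The real run has the same sets $A$ until $x$ joins. So the step at which each pair is settled, possibly $\infty$, does not depend on the list of $x$. Among the pairs of true ancestors of $x$, a pair becomes a certificate only if it is settled strictly later than all such pairs before it in the list. For the $i$th such pair, this has probability at most $1/i$. Thus $x$ has $O(\log n)$ certificates in expectation. ∎

**Lemma 11.** *The call $\mathrm{confirm}(A)$ makes $O(n\log^2n)$ comparisons and adds to $U$ a path of $T$ that contains $Z$.*

*Proof.* Each tentative parent is a true ancestor. Also, $Z$ is a path of $\hat T$, because the only ancestors of $z_i$ in $A$ are $z_1,\dots,z_{i-1}$.

We can test whether $x_0,\dots,x_j$ is a path of $T$ with $n$ comparisons. Compare every other node outside $U$ with its last neighbor among $x_1,\dots,x_j$, if it has one. If the path is genuine, none of these nodes is an ancestor. If not, some $x_i$ has a parent $v$ with $x_{i-1}\prec v\prec x_i$. This $v$ is outside $U$, since $U$ contains no proper descendant of $x_0$, and its comparison exposes it. So each binary search costs $O(n\log n)$.

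By Lemma 8, $y$ is a true child of $x_j$. By the choice of $j$, it is not the heavy child of $x_j$ in $\hat T$. Hence each repetition at least halves the subtree of $\hat T$ below $x_0$, and there are $O(\log n)$ repetitions. The procedure cannot stop at $x_j=z_i$ with $i<h$, because then $y=z_{i+1}$. ∎

*Proof of Theorem 7.* By Lemmas 8–11, each phase is correct and costs $O(n\log^4n)$ in expectation. It adds to $U$ a new node $z_h$ that is a leaf or has at least two children. There are at most $2k-1$ such nodes. ∎

**Theorem 12.** *On every query graph, Algorithm 2 reconstructs $T$ in $O(\log^2n)$ rounds, using $O(n^{3/2}k\log^4n)$ path queries in expectation.*

*Proof.* There are $n^{n-1}$ rooted trees on $V$. By a union bound, with probability $1-n^{-2}$, the tree chosen in an iteration errs on at most $m/(Ck\log^2n)$ pairs.

Partition $T$ into $k$ downward paths. If $u,u'$ lie on the same path, $v\prec u$ and $v\not\prec u'$, then $u'\prec u$. So these paths form a consistent arrangement for $P_0$, and the reversed paths form one for $P_1$. No pair is void. By Lemma 6, Steps 2 and 3 meet the stated bounds, and the number $W$ of false predictions has expectation $O(k\sqrt n\log n)$.

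Cutting the $k$ true paths at their mispredicted edges shows that Step 4 finds at most $k+W$ paths. It cuts them into at most $k+2W$ chains. Step 5 then takes $O(n(k+W)\log n)$ comparisons and $O(\log n)$ rounds. The parent of $v$ is the deepest ancestor of $v$ on its chain, so every tree edge is found. ∎

### 4.3 Lower Bounds

Both constructions consist of $k$ disjoint paths, called *legs*, that hang from a fixed binary tree. A fixed path above the root pads the number of nodes to $n$. All fixed edges belong to $G$. Every node has at most two children, so if all pairs were allowed, $O(n\log n)$ queries and $O(\log n)$ rounds would suffice [1].

**Theorem 13.** *For $12\le k\le n/4$, there is a query graph on which reconstructing binary trees with $k$ leaves requires $\Omega(nk)$ path queries.*

*Proof.* Take $\lfloor n/k\rfloor-1$ layers of $k$ nodes, and allow all pairs between consecutive layers. Form the legs from independent random perfect matchings between consecutive layers. An allowed pair is comparable exactly when it is matched, so Lemma 4 applies. ∎

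**Theorem 14.** *Let $k$ be sufficiently large, $R\ge1$ and $n\ge5Rk^2$. There is a query graph on which every $R$-round algorithm for reconstructing binary trees with $k$ leaves makes at least*
$$\frac{nk^2}{R\,e^{O(\sqrt{\log k})}}$$
*path queries.*

The idea is to make each node choose among $\ell=k^{1-o(1)}$ legs, in such a way that two neighbors in $G$ have only one choice in common. Extending a known piece of a leg then costs about $\ell$ queries, but takes a round. Starting a new piece costs about $\ell^2$ queries.

*Proof.* **The template.** We use the graphs of Ruzsa and Szemerédi [17]. By Behrend's theorem [3], there is a set $A\subseteq\{1,\dots,\lfloor k/2\rfloor\}$ of size $\ell\ge ke^{-O(\sqrt{\log k})}$ with no nontrivial three-term arithmetic progression. Form a bipartite graph between two copies of $\mathbb Z_k$. For each $c\in\mathbb Z_k$ and $a\in A$, add the edge $(c+a,\,c+2a)$ and give it color $c$. This graph is simple and $\ell$-regular, and it has the following property.

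> (∗) If $xy$ is an edge, and an edge at $x$ has the same color as an edge at $y$, then both of these edges are $xy$.

Indeed, write $x=c+a$, $y=c+2a'$ and $y-x=a''$. Then $a+a''\equiv2a'\pmod k$. Both sides lie in $[2,k]$, so they are equal, and $a=a'=a''$.

Let $\Gamma$ be a disjoint union of copies of this graph, all using the same colors. Let its sides be $X$ and $Y$, and let it have $M$ edges. Property (∗) still holds.

**The instance.** There are $L=2R+4$ layers. An odd layer $t$ has a *group* $(x,t)$ of $\ell$ nodes for each $x\in X$. An even layer has such a group for each vertex of $Y$. For every edge $xy$ of $\Gamma$, we allow all pairs between a group of $x$ and a group of $y$ in consecutive layers.

In each group $(x,t)$, independently, choose a uniformly random bijection between its nodes and the $\ell$ edges of $\Gamma$ at $x$. The *strand* of an edge $e$ is the path formed by the $L$ nodes assigned to $e$, in order of layer.

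Each strand is extended by a fixed node at each end. In $G$, that node is joined to the whole group containing the corresponding end of the strand. The strands of color $c$ are concatenated in a fixed order, using fixed edges between these end nodes, to form leg $c$.

The tree has $M(L+2)+k-1$ nodes before padding. Since $n\ge5Rk^2$, at least one copy of the template fits. Using as many copies as possible gives $M=\Omega(n/R)$.

Consider an allowed pair between $(x,t)$ and $(y,t+1)$. By (∗), it is comparable exactly when both nodes are assigned to $xy$, and then it is a tree edge. The answers for all other allowed pairs are determined by the bijections of layers $1$ and $L$.

**Exposure.** Fix a deterministic algorithm with $R$ rounds and $Q$ queries. Add a round $R+1$ in which it queries the allowed parent edges that its output has between layers $R+2$ and $R+3$. It now makes at most $Q'=Q+M$ queries.

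We expose the random choices gradually. Before round $j$, the bijections of the first $j$ and last $j$ layers have been exposed. We also keep a set of *open* edges of $\Gamma$, initially empty, whose strands are exposed in full.

Process the queries of round $j$ one at a time. A query between $(x,t)$ and $(y,t+1)$ is *fresh* if $j<t<L-j$ and $xy$ is not open. A fresh query whose nodes are comparable is a *hit*. After a hit, we open $xy$. Then, as long as some vertex of $\Gamma$ has between $1$ and $\ell/4$ unopened edges, we open all of them. At the end of the round, we expose layers $j+1$ and $L-j$. The exposed information then determines the answer to every non-fresh query of the round.

**Success needs many hits.** Suppose that there are $h$ hits, that $p$ vertices trigger the opening rule, and that $o$ edges are open at the end. Then $o\le h+p\ell/4$. All $\ell$ edges at a triggering vertex are open, so $p\ell\le2o$. Hence $o\le2h$.

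If the output is correct, round $R+1$ queries an edge of every strand between layers $R+2$ and $R+3$. Each such query is a hit unless its strand is already open. So $o=M$, and $h\ge s:=\lceil M/2\rceil$.

**Hits are rare.** Fix a set $I$ of $s$ query positions, and simulate the algorithm as follows.

- A fresh query outside $I$ is answered "incomparable", without looking at the input.
- At a position in $I$, we check that the query is a hit, and abort if it is not.
- Exposures follow the rules above, and non-fresh queries are answered from them. We abort if the algorithm has no next move.

If the first $s$ hits of the real run occur at $I$, then the simulation agrees with the real run up to the last of them, and passes all $s$ checks.

Until it aborts, the simulation has seen only exposed layers and open strands. So, given its history, each group in an unexposed layer has an independent uniform bijection between its remaining nodes and its unopened edges. For a fresh query, both $x$ and $y$ have more than $\ell/4$ unopened edges. Each check therefore passes with conditional probability at most $16/\ell^2$.

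A union bound over $I$ now gives
$$\Pr[\text{the output is correct}]\le\binom{Q'}{s}\left(\frac{16}{\ell^2}\right)^{s}\le\left(\frac{16eQ'}{s\ell^2}\right)^{s}.$$
This is at most $1/2$ unless $Q'>s\ell^2/(32e)$. For large $k$, we conclude that $Q=\Omega(M\ell^2)=\Omega(n\ell^2/R)$. ∎

**Corollary 15.** *Fix $0<\alpha<1$, and consider trees with at most $k=\lfloor n^\alpha\rfloor$ leaves on arbitrary query graphs.*

1. *They can be reconstructed with $n^{2-\Omega(1)}$ path queries in polylogarithmically many rounds if and only if $\alpha<1/2$.*
2. *If $\alpha\le1/3$, then every algorithm that makes $nk^{1+o(1)}$ path queries needs $k^{1-o(1)}$ rounds.*

*Proof.* For $\alpha<1/2$, Theorem 12 gives the algorithm in (1). For $\alpha\ge1/2$, apply Theorem 14 with $\lfloor\sqrt{n/(5R)}\rfloor$ leaves. For (2), apply it with $R=\lfloor k^{1-\varepsilon}\rfloor$, for each fixed $\varepsilon>0$. ∎

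## A Probabilistic Analysis of the Flagging Procedure

We prove Lemma 6. The arrangement of a few pivots determines a small set that contains most wrong pairs, in the spirit of the container method [12]. The final union bound is a standard compression argument [4, 14].

Set
$$J=8\lceil\log_2n\rceil,\qquad D=\lceil m/n\rceil,\qquad \tau=\left\lfloor\frac{m}{16\kappa nJ}\right\rfloor\ge1,\qquad s=\left\lceil\frac{32\kappa n}{\tau}\right\rceil,$$
and let $t=s+\lceil32(s\ln(\kappa s)+3)\rceil$. Then $t=O(\kappa^2n^2\log^2n/m)$. Split the pairs with each tail into *bundles* of at most $D$ pairs, using at most $2n$ bundles in all.

**Screening.** Compare each pair independently with probability $\min(1,6\ln n/\tau)$, at an expected cost of $O(\kappa n\log^2n)$. If more than $n/16$ wrong pairs are seen, stop. Otherwise, flag every bundle in which one was seen. This flags at most $m/8$ pairs.

Under the lemma's hypothesis, and for large $C$, the expected number of wrong pairs seen is at most $n/32$. So we stop with probability $e^{-\Omega(n)}$. A bundle with at least $\tau/2$ wrong pairs escapes with probability at most $n^{-3}$. These failures add only $O(1)$ to the expectation in the lemma. We may therefore assume that every bundle not flagged here has fewer than $\tau/2$ wrong pairs.

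**Iterations.** Repeat the following $J$ times. Let $E$ be the current set of unflagged wrong pairs with undeleted heads.

1. Compare $\lceil2tm/w\rceil$ uniformly random pairs of $P$. If fewer than $t$ of them lie in $E$, end this iteration. Otherwise, keep the first $t$, and let $B_1,\dots,B_t$ be their bundles. Call $B_1,\dots,B_s$ the *pivots*.
2. Compare all pairs in $B_1,\dots,B_t$. Choose an arrangement consistent with them, by a rule that depends only on the set of these bundles. For $\kappa=1$, this is a topological sort. Rank the nodes of each class from $1$.
3. Delete the head of every void pair in a pivot.
4. For each class $c$ and node $v$, let $\lambda_c(v)$ be the largest rank of a node $u$ of class $c$ such that $(u,v)$ is a right pair in a pivot. Let it be $0$ if there is no such node.
5. For each bundle and each class $c$, consider the pairs with undeleted heads. Flag the $\tau$ of them whose heads have the smallest $\lambda_c$, or all of them if there are fewer. Break ties by node number.

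The iterations flag at most $J\cdot2n\kappa\tau\le m/8$ pairs. Each takes two rounds and $O(tm/w+tD)=O(\kappa^2n^2\log^2n/w)$ comparisons. It remains to show that $E$ shrinks.

Suppose that $|E|>w$. By Chebyshev's inequality, Step 1 yields $t$ samples with probability at least $1/2$. Given this, the samples are independent and uniform in $E$. Say that a pair *survives* if it is still in $E$ after the iteration.

**Few samples survive.** Fix $j>s$. Let the $j$th sample be $(u,v)$, and let $u$ have class $c$ and rank $\rho$. Call a pair $(u,v')\in B_j$ *low* if $v'$ is undeleted and $\lambda_c(v')<\rho$. By consistency, $(u,v)$ is low unless $v$ is deleted. If $B_j$ has at most $\tau$ low pairs, then Step 5 flags all of them.

Fewer than $\tau/2$ low pairs are wrong. To count the others, consider the $s+1$ indices $1,\dots,s,j$.

- If a low pair $(u,v')$ is right, then among the indices whose bundle has a right pair with head $v'$ and a tail of class $c$, index $j$ has the unique tail of largest rank.
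- If it is void, then $j$ is the only index whose bundle has a void pair with head $v'$.

For each $v'$, at most $\kappa+1$ indices have one of these properties. The samples are exchangeable, and the arrangement does not depend on their order. So the expected number of low pairs that are not wrong is at most $(\kappa+1)n/(s+1)\le\tau/16$. By Markov's inequality, the $j$th sample survives with probability at most $1/8$.

**Few pairs of $E$ survive.** Condition on the pivots. The set of survivors depends only on the classes and relative order of the pivots' tails, so it is one of at most $(\kappa s)^s$ fixed sets. The other $t-s$ samples are still independent and uniform in $E$.

Apply Hoeffding's inequality [8] to each of these sets. The surviving fraction of $E$ exceeds the surviving fraction of those samples by more than $1/8$ with probability at most
$$(\kappa s)^s\,e^{-(t-s)/32}\le e^{-3}<1/8.$$
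Hence the expected surviving fraction of $E$ is at most $3/8$.

Allowing for a failure in Step 1, each iteration with $|E|>w$ multiplies $|E|$ by at most $3/4$ in expectation. The set $E$ never grows, so after $J$ iterations its expected size is at most $w+(3/4)^Jn^2\le w+1$. ∎
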